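\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\fld}[1]{\textit{#1}}

\title{A simpler reliable Turing machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\c{C}apuni and G\'acs constructed a one-tape Turing machine that computes for arbitrarily long although each of its steps may be faulty with a small constant probability. We give a much shorter construction and proof, with polylogarithmic time overhead. One rule does all the simulation and repair, and one inequality controls the after-effects of faults on every level of a hierarchy. Our output is decoded from a short block at the origin. The original statement reads it from a single cell, and we show that in its fault model no machine can permit this.
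\end{abstract}

\section{Introduction}

Can a machine compute indefinitely if each of its elementary actions may go wrong? Von Neumann~\cite{vN} treated this question for circuits, and G\'acs and Reif~\cite{GR} for three-dimensional cellular automata. In one dimension, G\'acs~\cite{G86,G01}, following Kurdyumov~\cite{K}, used a hierarchy of automata, each simulating the next. Here the machine is a Turing machine with one two-way infinite tape, and faults strike only at the head.

\begin{definition}
An \emph{operation} changes the state, rewrites the scanned cell, and moves the head by at most one position. In a sequence of operations, a \emph{fault} is a time at which the operation is not the one prescribed by the transition function. The faults of a random sequence are \emph{$\eps$-bounded} if, for every finite set $A$ of times, the probability that all of them are faults is at most $\eps^{|A|}$.
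\end{definition}

This is the model of~\cite{CG}; the condition goes back to Toom~\cite{T}. Nothing is assumed about what the faults do. Isolated bursts of faults were handled in~\cite{CG13}, and \c{C}apuni's thesis~\cite{C} treats random faults with polynomial overhead. The main theorem of \c{C}apuni and G\'acs~\cite{CG} brings the time down to $t(\log t)^{O(\log\log\log t)}$. We know of no later simplification. The recent streamlined self-simulation of~\cite{DST} is two-dimensional and relies on Toom's rule.

As in~\cite{CG}, the machine $G$ to be simulated has a binary input, and at some time writes a one-symbol output into a field of cell~0, never to change it. Logarithms are binary.

\begin{theorem}\label{thm:main}
For every Turing machine $G$ there are constants $\alpha,\eps_0>0$, a Turing machine $M_0$, for each $n$ a block code $\varphi_*$ of block size $O(\log^\alpha(n+2))$, and for each $n,\tau$ a decoding function $\varphi^*$ that reads only the first $O(\log^\alpha(n+\tau+2))$ cells from position~0, such that the following holds.

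Let $x$ have length $n\ge1$. Start $M_0$ at position~0 on $\varphi_*(x)$, the rest of the tape being blank, and let its faults be $\eps$-bounded with $\eps\le\eps_0$. If $G$ on input $x$ outputs $y$ at time $t$, then at any time
\[
\tau\ge t\log^\alpha(t+n+2)
\]
the function $\varphi^*$ returns $y$ with probability $1-O(\eps)$.
\end{theorem}

The statement departs from that of~\cite{CG} in two places.

First, \cite{CG} asserts that the \emph{single cell} at position~0 shows $y$ with probability $1-O(\eps)$. We do not prove this, because it is false. For a suitable $G$, every machine and every $\eps>0$, there are $\eps$-bounded faults that make this cell wrong with probability at least $1/2$ at arbitrarily late times (Proposition~\ref{prop:cell}). The argument in Section~8.1 of~\cite{CG} excludes faults near the time of reading, but the head may have left cell~0 long before. So the output has to be decoded, just as the input has to be encoded. Our $\varphi^*$ is an iterated plurality vote. (We read the theorem of~\cite{CG} as intended, with the machine and a positive $\eps$ independent of $n$.)

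Second, our time bound mentions $n$. For $t\ge n$ it is $t(\log t)^{O(1)}$, which improves on~\cite{CG}. For $t$ far below $n$ it contains a power of $\log n$ that the bound of~\cite{CG} omits, although the redundancy of the code there is also a power of $\log n$.

The proof is self-contained, but several of its ideas are borrowed. The hierarchy and self-simulation come from~\cite{K,G86,G01}; see also~\cite{DRS}. From~\cite{CG} we take generalized machines with irregularly placed cells, arrows pointing to the head, booting, repairs made one cell at a time, and feathering by the ruler sequence. Faults are counted as in threshold proofs for concatenated codes~\cite{AGP}. What we can omit are the separate healing and rebuilding procedures, bridges, the notions of health and annotation, the sparsity lemma, and the escape, spill, attack and pass properties.

\section{Overview}

We describe the ideas first, and then the statement that is proved by induction on the level.

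\subsection{Isolated faults}

There are machines $M_0,M_1,\dots$, and each $M=M_k$ simulates $M^*=M_{k+1}$. A cell of $M^*$ is stored as many identical \emph{votes}. Machine $M$ works in cycles. In a cycle it reads a wide window, decides what to do, changes at most one vote, and forgets everything. So a fault harms few votes. It may also drop the head far away. For this reason the cells of $M^*$ carry arrows pointing to the head of $M^*$, and $M$ follows them.

\subsection{Difficulties}

\begin{description}
\item[Garbage.] A large burst leaves arbitrary symbols behind. We never classify them. The rule of $M$ turns any window into votes for \emph{some} cells, and we define the simulated tape by what is later read from it.
\item[Turning points.] Just beyond a place where the simulated head keeps turning, errors can pile up, and a false head can wait to take control. Occasional excursions of varying length make sure that such places are swept.
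\item[Delayed faults.] Garbage can cause faults of $M^*$ long after it was made. We charge these to a quantity called \emph{dirt}, which noise creates and faults use up.
\end{description}

\subsection{Generalized Turing machines}

Fix a large integer $C$ and then a much larger integer $\nu$. Put $d_{-1}=\nu$, $B_0=1$, $\lambda_0=1/\nu^C$, and
\[
d_k=d_{k-1}^{\,C},\qquad R_k=2^{d_{k-1}},\qquad B_{k+1}=d_k^{20},\qquad \lambda_{k+1}=\lambda_k+2/d_k .
\]
When $k$ is fixed we drop it, use a star for level $k+1$, and write $B=B_{k+1}$. Constants in $O(\cdot)$, including those in exponents, depend at most on $G$; only $O(\eps)$ and the bounds in Theorem~\ref{thm:main} may depend on $C,\nu$. Thus $d^*$ exceeds $d^{O(1)}$, $R$ exceeds any fixed power of $d^*$, $R^*=2^d$ exceeds any fixed power of $R$, and $1/d\le\lambda\le4/d_0$.

All levels use the same line $\mathbb Z$. A \emph{tape} assigns symbols to some of its positions, the \emph{cells}. The alphabet is finite and the same on all levels. A symbol has the fields \fld{Letter}, \fld{Side}, \fld{Work}, \fld{Input}, \fld{Seed} and \fld{Output}. The states of $M$ have $O(\log R)$ bits. An \emph{ordinary step} is possible when the head is on a cell whose two neighboring cells are within distance $d$. Depending on the state, the scanned symbol and these two distances, it rewrites the symbol, changes the state, and moves to a neighbor. Its \emph{view} is the real interval between the two neighbors.

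\subsection{Trajectories}

\begin{definition}
A \emph{trajectory} of $M$ is an infinite sequence of steps, each called \emph{correct} or \emph{faulty}, with some faulty steps called \emph{noisy}. It comes with \emph{dirt}: nonnegative amounts lying at points of the line, initially none. A step may add and remove dirt within distance $R$ of the head. We require:
\begin{itemize}
\item[(T1)] A correct step is an ordinary step. A faulty step may change the state arbitrarily and move the head by at most $R$. It \emph{touches} at most $d$ positions within distance $R$ of the head, and changes the tape only there. It may create and delete cells.
\item[(T2)] In every step, with $[\cdot]$ denoting an indicator,
\[
\text{added}+[\text{faulty}]\le\lambda\cdot\text{removed}+d\,[\text{noisy}]+R^{-5}.
\]
\item[(T3)] If, during some time interval, every point within distance $R$ of $p$ is in the views of two correct steps, then the dirt that was at $p$ at its beginning is removed during it.
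\end{itemize}
\end{definition}

No more dirt can be removed than was added. So if the first $s$ steps include $F$ faulty and $Z$ noisy ones, then
\begin{equation}\label{eq:faults}
F\le dZ+sR^{-5}.
\end{equation}

On level 0 every position is a cell, and $M_0$ is an ordinary Turing machine. It remembers the direction of its last move, and reads a blank as an empty symbol whose \fld{Side} is that direction. Accordingly we give the other blanks the \fld{Side} (left or right) on which they lie from the head. Any run of $M_0$ is then a trajectory without dirt, in which the faults are the faulty steps and all of them are noisy.

\subsection{Scale-up}

Sections \ref{sec:program}--\ref{sec:cleaning} define the machines and their starting configurations, and prove the following.

\begin{lemma}[Scale-up]\label{lem:scale}
A trajectory of $M$ from a starting configuration can be cut into pieces of at most $R^5$ steps, which form the steps of a trajectory of $M^*$ from a starting configuration. To each noisy step of $M^*$ belong $d$ noisy steps of $M$. They lie within $R^5$ consecutive steps, the last of them lies in that step of $M^*$, and they belong to no other.
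\end{lemma}

We use these parameters:
\begin{gather*}
m=d^3,\qquad H=d^{14},\qquad q=10H,\qquad f=d^8,\\
\ell=d^2,\qquad \rho=R^2,\qquad L=\ell\rho,\qquad Y=\lfloor\rho/B^3\rfloor .
\end{gather*}

\section{Simulation structure}\label{sec:program}

This section gives the whole program.

\subsection{Feathering}

Machine $M$ actually simulates an extension $E$ of $M^*$. The cells of $E$ have two more fields, a \emph{mark} and an $\ell$-bit \emph{counter}. Machine $E$ alternates a \emph{core phase}, consisting of $Y$ steps of $M^*$, with an \emph{excursion}, which leaves the state and the fields of $M^*$ alone. The excursion from a cell $u$ is as follows.
\begin{enumerate}
\item Search the cells within distance $L$ of $u$ for a marked one, $z$. If there is none, mark $u$ and let $z=u$.
\item Go to $z$ and increment its counter modulo $2^\ell$. Let $j\le\ell$ be the number of trailing zeros of the result.
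\item Go right to the first cell beyond $z+3L+j\rho$, then left to the first cell beyond $z-3L-j\rho$, unmarking all cells other than $z$ within distance $L$ of $z$. Return to $u$.
\end{enumerate}
Each leg runs in one direction until an offset kept in the state passes its target. So even from an arbitrary state, the current excursion has $O(1)$ legs of length $O(L)$.

\subsection{Fronts}

A \emph{label} consists of a symbol of $E$, an arrow, a parity bit, and a \emph{control value}: a state of $E$, a direction and a flag. It has $O(d^2)$ bits.

On a tape of labels, two consecutive cells at distance less than $2B$ form a \emph{sink} if their arrows point at each other, and a \emph{source} if they point away from each other. In a sink, the control value of the left cell is in force if the parity bits agree, and otherwise that of the right cell. Its direction selects one of the two cells, the \emph{victim}. The victim's neighbor outside the sink is the \emph{far neighbor}. A \emph{rewrite} changes the label of the victim only:
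\begin{itemize}
\item Its arrow is reversed.
\item If the flag in force is clear, one step of $E$ is performed on it. It stores the new state and the direction in which $E$ moves, with the flag set if the direction has changed. If the flag in force is set, it just stores the control value with the flag cleared.
\item Its parity bit is chosen to put its control value in force in the pair that it forms with the far neighbor.
\end{itemize}
Thus the sink moves across the victim, and does so twice where $E$ turns. A sink followed through its rewrites is a \emph{front}; it executes $E$. If the far neighbor points away from the victim, then the rewrite removes both a source and the sink, and the front \emph{dies}. A \emph{core rewrite} is one that performs a step of $M^*$.

No rewrite creates a source. Call an interval \emph{sorted} if no $\leftarrow$ in it lies to the left of a $\rightarrow$. Rewrites keep sorted intervals sorted.

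\subsection{Votes and the rule}

The \fld{Letter} field is blank, 0, 1 or a bracket. A \emph{vote} for position $p$ is a run of $m$ consecutive cells inside $[p,p+B)$ whose letters spell a binary string between brackets. The string must encode the offset of its first cell from $p$, and either a label or the dummy $\bot$. Votes cannot overlap, so changing the tape at one position destroys at most one vote and creates at most one.

A position is \emph{occupied} if it has a vote. Two distinct positions \emph{conflict} if their distance is less than $B$. The \emph{value} of $p$ is the most frequent label among its votes, not counting $\bot$, provided this label has at least $q/3$ votes. Otherwise it is the \emph{default label} of $p$, defined as follows. If most cells in $[p,p+B)$ have \fld{Side} left, then it has \fld{Side} left and arrow $\rightarrow$; if not, \fld{Side} right and arrow $\leftarrow$. Its \fld{Input} is the \fld{Seed} of the first cell in $[p,p+B)$. Its control value is the starting state of $E$, directed right, and everything else is empty or zero. To \emph{correct} a vote is to replace its label by the value of its position.

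With the head at $h$, call a position \emph{near} if it is within $6B$ of $h$. The \emph{rule} performs the first applicable action below, with choices and ties resolved in a fixed way.
\begin{itemize}
\item[(R1)] If a near occupied position conflicts with an occupied position, erase a vote of the one with fewer votes.
\item[(R2)] If a near position has fewer than $q$ votes and conflicts with no occupied position, give it a vote $\bot$, written on cells that belong to no vote.
\end{itemize}
Otherwise regard the occupied positions as cells labelled by their values. Let $p\le h<p'$ be consecutive ones; we say that the head is \emph{in} this pair.
\begin{itemize}
\item[(R3)] Suppose the pair is not a sink. If a vote of $p$ or $p'$ differs from its value, correct it. Otherwise \emph{observe} $p,p'$ and \emph{cross} one of them: if $p'$ has arrow $\rightarrow$, go to the first cell $\ge p'$, and if not, go to the last cell $<p$.
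\item[(R4)] Suppose it is a sink. Let its victim $v$ have value $b$, and let $c$ be the result of the rewrite. If a vote of one of the two neighbors of $v$ differs from its value, or a vote of $v$ is neither $b$ nor $c$, correct it. Otherwise \emph{observe} $v$ and its neighbors and \emph{push} $v$: change one of its votes from $b$ to $c$.
\end{itemize}
The \emph{observed interval} is the real interval spanned by the observed positions. The head stays at $h$ unless it crosses, and it always crosses a cell in the direction of that cell's arrow.

\begin{lemma}\label{lem:rule}
The rule depends only on the cells within $9B$ of $h$, and is defined whenever consecutive ones are at most $d$ apart. An observed position has at least $q$ votes and conflicts with no occupied position. Consecutive observed positions are less than $2B$ apart. Repeated application of the rule leads to a crossing within $O(B)$ applications.
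\end{lemma}

\begin{proof}
In (R2) the interval $[p,p+B)$ has at least $B/d-1>2m(q+1)$ cells and meets fewer than $q$ votes, so there is room. When (R1) and (R2) do not apply, every near position is occupied or conflicts with an occupied one. This gives the claims on observed positions.

Action (R1) applies $O(B)$ times. Then (R2), which creates no conflicts, applies $O(q)$ times. Corrections do not change values. At a sink, corrections are followed by pushes until the value of the victim becomes $c$. Then the pair is not a sink, and further corrections lead to a crossing.
\end{proof}

\subsection{Self-simulation}

Machine $M$ has a state called \emph{ready}, from which it performs a \emph{cycle}. It copies a description of the cells within $9B$ of the head onto the \fld{Work} track, visiting each of them at least twice. There it runs a fixed Turing machine $U$, which evaluates the rule and initializes its own workspace as it goes. Then it writes at most $m$ letters, goes to the prescribed cell, and is ready again. A cycle changes only \fld{Work} and \fld{Letter}. Counters in the state enforce the following: \emph{from any state, in correct steps, $M$ becomes ready within $R$ steps, changing at most $m$ letters and no \fld{Side} on the way.}

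The rule refers to $M^*$, which refers to $U$, but there is no circularity. For any transition table $U$, the description above and the boot below define machines $M_k[U]$. Let their cycles also write $C$, $d_k$ and the table of $U$ on the \fld{Work} track. A transition of $M_{k+1}[U]$ needs only table lookups and arithmetic on numbers of $O(d)$ bits. So one Turing machine $U_0$, given $C$, $d$, a table $U$ and a window, evaluates the rule for simulating $M_{k+1}[U]$ in polynomial time. We take $M_k=M_k[U_0]$. A cycle has $d^{O(1)}$ steps.

\subsection{Booting}\label{sec:boot}

Before it is first ready, $M_k$ runs the \emph{boot}, which is where $G$ is simulated. Let $h_0$ be the starting position. \emph{Slot} $i$ is the first cell at or after $h_0+(10i+3)B_k$. If slot 0 has blank \fld{Input}, the boot ends at once. Otherwise it makes a round for each $r=1,2,4,\ldots\le R/d$:
\begin{quote}
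Clear the \fld{Work} field of slots $-r,\dots,r$. Copy into it the \fld{Input} of slots $0,\dots,r$, up to the first blank; once found, the index $n$ of this blank is remembered and used in all later rounds. Simulate $r$ steps of $G$ on the slots. If $G$ gives an output, copy it into the \fld{Output} field of slot~0.
\end{quote}
Finally, for each $i<n$, it writes the \fld{Input} of slot $i$ into the \fld{Seed} of all cells in $h_0+[10iB,10(i+1)B)$. If consecutive cells are at least $B_k$ apart, round $r$ takes $O(r)$ steps and the last stage $O(n^2B)$. The boot is subject to the limit of $R$ steps and changes no letters.

In a \emph{starting configuration} the boot is about to begin. The cells left of $h_0$ have \fld{Side} left, and the others have \fld{Side} right. All letters are blank, with one exception allowed if $h_0=0$. There may then be $q$ identical votes for each of the positions $0,B,\dots,aB$, the \emph{encoded cells}. Their labels are default labels with \fld{Side} right, except for \fld{Input} and \fld{Letter}, and their letters satisfy the same condition on the next level.

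\section{Healing}

From now on we fix a trajectory of $M$ from a starting configuration. In this section we decode it into a changing tape of labels.

\subsection{Moves}

Cut the trajectory into \emph{moves}: after each step that makes $M$ ready, and before the second faulty step since the last cut. The first move, and every move containing a faulty step, is \emph{improper}. Any other move is \emph{proper}: it is a correct cycle and applies the rule. An improper move has at most $2R+1$ steps and displaces the head by at most $3dR$. It \emph{damages} the positions that it touches or whose letters it changes, at most $d+2m$ in all. A move is \emph{noisy} if its faulty step is.

Divide the line into \emph{tiles} of length $B$. Each tile has a \emph{count}, initially 0. An improper move adds to it the number of positions that it damages within $2B$ of the tile. If this brings the count to $H$ or more, the tile is \emph{spoiled} and its count is reset to 0. The count is also reset whenever an observed interval meets the tile. We regard the encoded cells as observed at time 0.

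\begin{lemma}[Healing]\label{lem:heal}
Let $p$ be observed with value $b$. Let $c$ be the result of the rewrite if $p$ is pushed in that move, and $c=b$ otherwise. Until the count of its tile is next reset, $p$ has at least $q-H$ votes in $\{b,c\}$ and at most $H$ votes for other labels, and the positions in conflict with $p$ have at most $H$ votes together. If that reset is not a spoil, it is an observation of $p$, with value $b$ or $c$.
\end{lemma}

\begin{proof}
Damage destroys fewer than $H$ of the relevant votes and creates fewer than $H$. While the bounds hold, (R2) gives no vote to a position in conflict with $p$, and (R1) takes none from $p$. The value of $p$ is $b$ or $c$, since $(q-H)/2\ge q/3>H$, so corrections preserve the bounds too. An observed interval that meets the tile but does not contain $p$ would have an endpoint in conflict with $p$, contrary to Lemma~\ref{lem:rule}.
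\end{proof}

\subsection{Decoding}

A position is \emph{pending} from a push on it until it is next observed or renewed. Here a spoil \emph{renews} all positions within $B$ of the tile, and all pending positions within $3B$ of it. The renewals of a position divide time into its \emph{epochs}.

\begin{definition}
The tape of labels $\chi$ is defined between moves. In an epoch in which $p$ is never observed, $p$ is not a cell of $\chi$. In any other epoch $p$ is a cell throughout. Its label is its value at the latest observation in the epoch, or, before the first observation, its value at that first one.
\end{definition}

A cell $p$ of $\chi$ \emph{points to the head} if $p\le h$ and its arrow is $\rightarrow$, or $p>h$ and its arrow is $\leftarrow$. Otherwise it is \emph{contrary}.

\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item[(a)] Cells of $\chi$ never conflict. On an observed interval, $\chi$ consists of the observed positions with their values.
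\item[(b)] Neighboring cells are never pending together. If $v$ is pending, then $\chi$ has not changed between and on its two neighbors since the push.
\item[(c)] Apart from renewals, $\chi$ changes only by rewrites, which happen when a pending cell is observed with its new value. After that move the cell points to the head. Unless the front has died, the head is in the new sink.
\item[(d)] At time 0 the cells of $\chi$ are the encoded cells and cells with default labels. The arrow is $\rightarrow$ for $p\le h_0-B$ and $\leftarrow$ for $p\ge h_0$. In particular $\chi$ is sorted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two conflicting positions are both observed, then by Lemma~\ref{lem:heal} the tile of the earlier one is spoiled in between. This renews both, so they are not cells at the same time. Any position between consecutive observed ones conflicts with one of them.

(b) A push on a cell observes both its neighbors, which proves the first claim. So the neighbors of $v$ are not pushed while $v$ is pending, and by Lemma~\ref{lem:heal} they keep their values. A renewal of them, or of anything between them, would renew $v$.

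(c) The first claim follows from Lemma~\ref{lem:heal} and (b). Suppose the new arrow of $v$ is $\rightarrow$; then its left neighbor also has $\rightarrow$. If $v$ is observed from the left, the head must be in this pair, and it crosses $v$. If $v$ is observed from the right, the head stays on the right. If the far neighbor has $\leftarrow$, then in both cases the head ends up between it and $v$.

(d) Let $p$ be a cell of $\chi$ at time 0 that is not encoded. By (a), the count of its tile is not reset before $p$ is first observed, so until then fewer than $H$ positions around $p$ have been damaged. A label with $q/3$ votes must therefore have been written by corrections, and by induction every value of $p$ so far is a default label. Since $B/d-1>2H$, damage does not overturn the majority of \fld{Side} for $p$ in the stated ranges. At most one cell lies between these ranges.
\end{proof}

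At most one front exists at time 0. Other fronts are born only at spoils, $O(1)$ at each; a sink containing a renewed position counts as a new front. A move is a \emph{switch} if it contains a push or rewrite by a front other than the one that made the preceding push or rewrite.

\subsection{More dirt}

To the dirt of $M$ we add three further kinds:
\begin{itemize}
\item $d^{-4}$ at the left end of each tile, for each unit of its count;
\item $f$ at the midpoint of each source of $\chi$;
\item $1/(12dR)$ on each contrary cell of $\chi$.
\end{itemize}
There is at most one contrary cell at time 0, and we let the first move add its dirt. From now on ``dirt'' includes these kinds. Dirt that is added and removed within one move is disregarded.

\begin{lemma}\label{lem:dirt}
A move of $s$ steps satisfies
\begin{equation}\label{eq:move}
\text{added}+\tfrac12[\text{improper}]\le\lambda\cdot\text{removed}+d\,[\text{noisy}]+sR^{-5}+[\text{first move}].
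\end{equation}
A move with a spoil or a death removes at least $f$.
\end{lemma}

\begin{proof}
Sum (T2) over the move. A proper move adds no dirt of the new kinds, by Lemma~\ref{lem:chi}(c) and because it crosses along arrows. An improper move adds at most $6(d+2m)d^{-4}\le1/4$ to the tiles, and at most $1/4$ by displacing the head. Its faulty step pays for this and for the $1/2$ on the left; in the first move the last term does. Each spoil removes at least $Hd^{-4}=d^{10}$ and adds $O(f)\le\lambda d^{10}$. A death removes a source. Cancelling equal amounts of added and removed dirt preserves the inequality.
\end{proof}

A push is \emph{safe} if the far neighbor points to the victim. The last push before a rewrite is safe unless the front dies.

\begin{lemma}\label{lem:clean}
Suppose the intervals observed by the safe pushes of a sequence of consecutive moves cover $[p-R,p+R]$. Then these moves remove all dirt that was at $p$ before them.
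\end{lemma}

\begin{proof}
For the dirt of $M$ this is (T3). The interval observed by a safe push contains no source and no contrary cell, and the tiles that it meets are reset.
\end{proof}

\section{Cleaning}\label{sec:cleaning}

We now show that the dirt left by sparse noise is swept away before it can accumulate. The remaining dirt will be the dirt of $M^*$.

\subsection{Periods}

Group the moves into \emph{periods}. A period ends with the first move after which one of the following holds:
\begin{enumerate}
\item[(i)] the head is at distance at least $\rho$ from where the period began;
\item[(ii)] the period has removed at least $f$ dirt;
\item[(iii)] the period contains $d$ noisy moves.
\end{enumerate}
It is \emph{calm} if neither (ii) nor (iii) holds. All that a period does happens within $2\rho$ of where it began. Spoils and deaths occur only in the last moves of periods that are not calm.

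\begin{lemma}\label{lem:period}
A period has at most $f$ improper moves, $R^4$ steps, $f+1$ switches and $(f+2)Y$ core rewrites. A calm period has at least $\rho/(4B)$ rewrites that belong to excursions.
\end{lemma}

\begin{proof}
Leave out the last move, and consider a maximal run of proper moves. After a push or rewrite the head is in the sink of that front, and it leaves a sink only on observing its rewrite. So the run follows a single front and has at most one switch. By (i) it contains no complete excursion, hence at most $Y$ core rewrites and $O(L)$ rewrites in all.

A crossed cell has either just been rewritten or was contrary. By (ii), fewer than $12fdR$ crossings are of the second kind. So by Lemma~\ref{lem:rule} the run has $O(BL)$ moves, and the period has at most $R^4$ steps up to its $f$th improper move. If that move were not the last, summing \eqref{eq:move} up to it would give $f/2\le\lambda f+d^2+2$, which is false. This proves the first sentence.

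A calm period displaces the head by at least $\rho$. Improper moves account for at most $3fdR$ of this, and each crossing for at most $3B$. Of the crossings, $O(fdR)$ are of contrary cells and $O(fY)$ are due to core phases. At least $\rho/(4B)$ remain.
\end{proof}

\subsection{Sweeps}

Divide the line into \emph{sectors} of length $5\rho$. A period \emph{belongs} to the sector in which it begins. For a sector $X$, let $X^+$ be its union with two sectors on each side.

\begin{lemma}[Feathering]\label{lem:feather}
There is an absolute constant $W$ with the following property. Let $J$ be a sequence of consecutive periods, $W$ of which belong to $X$. Suppose that the periods of $J$ beginning within $dL$ of $X$ are calm and have fewer than $2^\ell$ moves together. Then some excursion lying entirely in $J$ sweeps across $X^+$.
\end{lemma}

\begin{proof}
Let $I$ be the set of points within $dL/2$ of $X$. No spoil or death affects $I$ during $J$. After a front rewrites a cell $v\in I$, the cells from $v$ up to the front point to it. If the front leaves $I$, they point to that end of $I$. So the next rewrite of $v$ is made by the same front, or by one that has entered $I$ in the meantime.

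Excursions have range $O(L)$. Hence, if $v$ is within $dL/4$ of $X$, each excursion that rewrites $v$ during $J$ ends before the next such excursion begins. All but the first and the last are \emph{whole}, that is, they lie entirely in $J$.

Suppose that no whole excursion sweeps across $X^+$. We claim that only $O(1)$ whole excursions meet $X^+$. Each uses a mark $z$ within $5L$ of $X^+$, and leaves it as the only mark within distance $L$ of $z$. This remains so for the rest of $J$: later excursions there begin in $J$, so they create marks only at distance more than $L$ from existing ones, and erase only within $L$ of the mark that they use. Thus only $O(1)$ marks are involved.

Fix such a mark $z$. The whole excursions using it produce consecutive counter values, and there are fewer than $2^\ell$ of them. Let $j_0$ be the least $j$ among those that meet $X^+$. As $X^+$ has length $25\rho$, one with $j\ge j_0+26$ would sweep across it. So there are fewer than $2^{j_0+26}$ values: for $j_0+26\le\ell$ because none is divisible by $2^{j_0+26}$, and otherwise because there are fewer than $2^\ell$. At most $2^{26}$ of them have $j\ge j_0$. This proves the claim.

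So excursions rewrite each of the $O(\rho/B)$ cells of $X^+$ only $O(1)$ times during $J$. For a large enough constant $W$ this contradicts Lemma~\ref{lem:period}.
\end{proof}

\subsection{Light and heavy dirt}

Put $\theta=2d^2$ and $V=3d^3$. Going through the moves in order, we color the dirt \emph{light} or \emph{heavy}, and issue \emph{vouchers} that will pay for trouble in later periods.

Consider a move. Let $g$ be the heavy dirt that it removes. Let $e=1$ if it ends a period by (iii), and $e=0$ otherwise. Its \emph{alarm} is
\[
a=2g/f+e+2^{-\ell}.
\]
In each sector within $2dL$ of the head, the move leaves $W$ vouchers of amount $aV$, one addressed to each of the next $W$ periods of that sector. A period is \emph{regular} if the vouchers addressed to it total less than $V$.

Of the dirt added by the move, an amount up to $\lambda g$ is colored heavy. The rest is the \emph{excess}. It is colored light if the period is regular, and heavy if not.

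\begin{lemma}\label{lem:light}
\begin{enumerate}
\item[(a)] A period has total excess at most $\theta$, and removes at most $f/2$ light dirt. If it is not calm, its alarms total at least 1.
\item[(b)] A regular period contains no switch, and the period before it, if any, is calm.
\item[(c)] When a regular period of $X$ begins, any light dirt remaining from periods of $X$ comes from the last $W$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the period. Let it belong to $X$, and suppose first that it is regular. Let $J$ extend from the beginning of the $W$th previous period of $X$, or from time 0 if there is none, up to the present period. Every period of $J$ beginning within $dL$ of $X$ has addressed vouchers to the present one. By (a) and regularity, these periods are calm and have fewer than $2^\ell$ moves.

If $X$ has $W$ previous periods, Lemma~\ref{lem:feather} gives a sweep across $X^+$ during $J$, and Lemma~\ref{lem:clean} gives (c). Otherwise (c) is trivial. In either case $X^+$ was sorted after the sweep or at time 0, and it is still sorted, so it contains at most one sink. The preceding period, if any, is calm and has rewrites. So the front that acted last is alive in $X^+$, and there is no switch. This proves (b).

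Now let the period be arbitrary. Only regular periods add light dirt, so by (c) at most $(W+1)\theta$ of it remains from the earlier periods of any one sector. The present period can reach that of three sectors. If its excess is $\theta'$, it removes at most $3(W+1)\theta+\theta'$ light dirt, and \eqref{eq:move} gives
\[
\theta'\le\lambda\bigl(3(W+1)\theta+\theta'\bigr)+d^2+2 .
\]
Since $\lambda W$ is small, $\theta'\le\theta$, and the light dirt removed is at most $(3W+4)\theta\le f/2$. A period that is not calm therefore removes at least $f/2$ heavy dirt, or has a move with $e=1$.
\end{proof}

\subsection{Proof of the scale-up lemma}

Call a move \emph{exceptional} if it contains a spoil or a death, is a switch, has $e=1$, or is the first move of an irregular period. End a step of $M^*$ after each exceptional move and each move with a core rewrite. The step is \emph{faulty} if its last move is exceptional, and \emph{noisy} if that move has $e=1$. In the latter case, the $d$ noisy steps of that period belong to it.

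Before the last move of a step, all rewrites are made by one front, and none is a core rewrite. So there are $O(L/B)$ of them. All but $O(1)$ of the periods meeting the step are followed within it by a regular period, and so are calm. By Lemma~\ref{lem:period} the step meets $O(\ell)$ periods. Hence it has at most $R^5$ steps of $M$, and the head moves by $O(L)$.

\paragraph{Configurations and (T1).}
The tape of $M^*$ consists of the cells of $\chi$ with their $M^*$-symbols. By Lemma~\ref{lem:chi}(d) we can choose
\begin{equation}\label{eq:h0}
h_0^*\in(h_0-B,\;h_0+2B)
\end{equation}
so that at time 0 exactly the cells left of $h_0^*$ have \fld{Side} left. We take the victim of the sink if there is a sink, and 0 if there are encoded cells. This gives a starting configuration.

Just before and after a correct step, the state and head position of $M^*$ are those before and after its core rewrite. This is consistent: two consecutive correct steps are made by the same front, with at most an excursion in between, and a correct first step is made by the initial front. Between two faulty steps, use the head position of $M$ and any state.

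A faulty step touches the positions renewed in it and the victims of its core rewrites. For later use, it also touches the cells pushed in it, or in the move before it, that are pending at its end; there are $O(1)$ of these. An improper move spoils $O(d)$ tiles, so $O(dB)\le d^*$ positions are touched. This proves (T1).

\paragraph{Dirt and (T2).}
The dirt of $M^*$ consists of the heavy dirt and the vouchers, both multiplied by $f$. A regular period removes its vouchers in its first move. An irregular one removes, in each move, $d$ times the excess, and a further $d/f$ if the move is a switch or begins the period. What is left is removed in its last move. There is enough, since $d\theta+(f+2)d/f\le V$.

Let $w$ be the amount of vouchers removed by a move. The vouchers that it issues total $O(d^3)Va\le g/d+O(d^6)(e+2^{-\ell})$. The heavy dirt that it adds is $\lambda g$ at most, plus the excess in an irregular period. A move with a spoil or a death has $g\ge f/2$, so that $1/f\le g/d$. Switches occur only in irregular periods. As $\lambda\ge1/d$, we get
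\[
\text{heavy added}+\text{vouchers issued}+\frac{[\text{exceptional}]}{f}
\le\Bigl(\lambda+\frac2d\Bigr)(g+w)+O(d^6)(e+2^{-\ell}).
\]
Multiply by $f$ and sum over the moves of a step. This gives (T2), because $O(d^{14})\le d^*$ and $O(d^{14})R^52^{-\ell}\le(R^*)^{-5}$. All this dirt is added and removed within $O(dL)\le R^*$ of the head.

\paragraph{(T3).}
Suppose that during a time interval $J$, every point within $R^*$ of $p$ is in the views of two correct steps of $M^*$. Take such a point that is not an integer, and the later of its two steps. The last push on the victim of this step is safe, and its observed interval is the view of the step. This push occurs in $J$. Otherwise the victims of both steps would have been pending together, from different pushes, while being equal or neighbors, contrary to Lemma~\ref{lem:chi}(b). So Lemma~\ref{lem:clean} removes the heavy dirt at $p$.

Let $X$ be the sector of $p$. Covering the middle fifth of $X$ by views takes at least $\rho/(4B)$ core rewrites, all in periods of $X$. A period has at most $(f+2)Y$ of them, so more than $W+2$ periods of $X$ meet $J$. They remove all the vouchers that were in $X$ when $J$ began. \qed

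\section{Proof of the theorem}

Let $K_0$ be the least $k\ge1$ with $R_{k-1}\ge n^3$. The code $\varphi_*$ first replaces each input symbol by ten cells of level $K_0$, spaced $B_{K_0}$ apart, with that symbol as \fld{Input}. Then, for $k=K_0-1,\dots,0$, it replaces each cell of level $k+1$ by $B_{k+1}/B_k$ cells of level $k$, spaced $B_k$ apart. Their letters spell $q$ votes for it as an encoded cell, and are otherwise blank. All these cells have \fld{Side} right, and their other fields are empty. The block size is $10B_{K_0}$.

By Lemma~\ref{lem:scale}, a run of $M_0$ on $\varphi_*(x)$ yields a trajectory of every $M_k$. The cells just described occur in the starting tapes of the levels up to $K_0$, where $h_0=0$. On all levels $|h_0|<3B_k$, by \eqref{eq:h0}.

\subsection{Fault estimation}

A step of level $k$ lasts at most $T_k=\prod_{j<k}R_j^5$ units of time, and $T_k\le R_k$, $T_{k+1}\le R_k^6$. Put $\mu_k=\prod_{j<k}d_j$.

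\begin{lemma}\label{lem:prob}
For some constant $A$, the expected number of noisy steps of level $k$ completed by time $\tau$ is at most $\tau(A\eps)^{\mu_k}$.
\end{lemma}

\begin{proof}
The \emph{witness} of a noisy step of level 0 is its time. The witness of one of level $k+1$ is the union of the witnesses of the $d_k$ steps belonging to it. By induction, a witness of level $k$ consists of $\mu_k$ faults, its last element lies in its step, and different steps of one level have disjoint witnesses.

Let $w_k$ be the number of sets that can be a witness of level $k$ with a given last element. Then $w_0=1$ and $w_{k+1}\le(T_{k+1}w_k)^{d_k}$, so
\[
\frac{\log w_{k+1}}{\mu_{k+1}}\le\frac{\log w_k}{\mu_k}+\frac{6d_{k-1}}{\mu_k}.
\]
The last terms have a finite sum, so $w_k\le A^{\mu_k}$. Each of these sets consists of faults with probability at most $\eps^{\mu_k}$.
\end{proof}

Since $R_k\le2^{\mu_k}$ for $k\ge1$, for small $\eps_0$ we have
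\begin{equation}\label{eq:sum}
\sum_k R_k^5(A\eps)^{\mu_k}=O(\eps).
\end{equation}
So with probability $1-O(\eps)$, no level $k$ has a noisy step among its first $R_k^2$ steps. We assume this from now on. By \eqref{eq:faults}, \emph{the first $R_k^2$ steps of each level $k$ are correct.}

\subsection{Time redundancy}

\begin{lemma}\label{lem:time}
Let the first $s$ steps of $M$ include $Z$ noisy ones and complete $s^*$ steps of $M^*$. Let $b$ be the number of steps of the first move that precede any faulty step. Then
\[
s\le d^*(s^*+b+1)+R^4Z .
\]
\end{lemma}

\begin{proof}
Let $F$ of the steps be faulty. Improper moves take $b+O(RF)$ steps. They make $O(d(b+1+RF))$ cells contrary, and give birth to $O(dF)$ fronts.

There are at most $2s^*$ core rewrites. An excursion has $O(L/B)\le d^{O(1)}Y$ rewrites. It follows $Y$ core rewrites of its front, unless it is the first excursion of a front born at a spoil. So there are at most $d^{O(1)}s^*+O(dLF)$ rewrites.

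Every crossing is of a rewritten or a contrary cell. In a run of proper moves there is a crossing every $d^{O(1)}$ steps. Altogether $s\le d^{O(1)}(s^*+b+1)+R^3F$. Now apply \eqref{eq:faults}.
\end{proof}

\begin{lemma}\label{lem:input}
On every level $k\ge K_0$, the starting tape has $x$ followed by a blank in the \fld{Input} fields of slots $0,\dots,n$.
\end{lemma}

\begin{proof}
On levels below $K_0$, slot 0 is an encoded cell with blank \fld{Input}, so the boot ends after $O(1)$ steps and writes no seeds. On a level $k\ge K_0$ where the claim holds, the boot has time to finish, and writes the seeds of $x$.

Now let $k\ge K_0$. By Lemma~\ref{lem:time}, the first $R_{k-1}^2$ steps of level $k-1$, which are correct, complete at least $R_{k-1}\ge n^3$ steps of level $k$. So a cell viewed in the first $O(n)$ steps of level $k$ is observed before there is any damage on level $k-1$. It is encoded, or takes its \fld{Input} from the seeds left by the boot below. For $k=K_0$, slots $0,\dots,n-1$ are encoded and the seeds are blank. For $k>K_0$, by \eqref{eq:h0}, slot $i$ lies well inside the interval that received seed number $i$, and the seeds at slot $n$ are blank. In both cases the boot reads $x$ and reaches slot $n$ within $O(n)$ steps.
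\end{proof}

\subsection{Reading the output}

The tapes of the higher levels were defined with hindsight, so we must compare them with what can be seen at a given time. Let $D_0$ be the tape of level 0 at that time. Let $D_{k+1}$ have a cell at each position with at least $q/2$ votes on $D_k$, carrying the $M_{k+1}$-symbol of the most frequent label. Call a position \emph{doubtful} on level $k$ if it has never been in the view of a correct step, or has been touched since it last was.

\begin{lemma}\label{lem:read}
At positions that are not doubtful, $D_k$ agrees with the tape after the last completed step of level $k$. The only exceptions are $O(1)$ cells pushed in the current step or in the move before it, which may show the result of their rewrite.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Assume it for $M=M_k$, and let $u$ not be doubtful for $M^*$. By Lemma~\ref{lem:chi}(b), the last push of a correct step that viewed $u$ came after the last renewal of $u$. So $u$ equals or conflicts with an observed cell $p$ whose tile has not been spoiled since.

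At the last observation of $p$, the cycle viewed everything within $2B$ of $p$. Since then fewer than $H$ positions there have been damaged by completed moves, and the current move has touched or changed at most $d+2m$ letters or positions. So $D_k$ differs there in fewer than $2H$ letters or cells from the tape after the last completed move. By Lemma~\ref{lem:heal}, on $D_k$ the position $p$ has at least $7H$ votes in $\{b,c\}$ and at most $3H$ for other labels, and each conflicting position has at most $3H$ votes. Hence $D_{k+1}$ agrees with $\chi$ at $u$, except that a pending cell may show its new value.

Finally, consider a pending cell last pushed earlier than the move before the current step. Take the step containing the move after that push. If it were correct, it would have rewritten the cell. So it is faulty, and it touched the cell. By Lemma~\ref{lem:chi}(b), no correct step has viewed the cell since. So the cell is doubtful.
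\end{proof}

Given $n$ and $\tau$, let $K$ be the least $k\ge K_0$ with $\tau\le R_kd_{k+1}^3$. The function $\varphi^*$ returns the first nonempty \fld{Output} of $D_K$ in $[0,8B_K)$. It reads only the block $[0,10B_K)$.

The minimality of $K_0$ and $K$ gives $d_{K_0}\le\log^\beta(n+2)$ and $d_{K+1}\le\log^\beta(n+\tau+2)$ for some constant $\beta$. As $B_k\le d_k$, the block sizes are as claimed. Also, for large enough $\alpha$ the hypothesis on $\tau$ implies
\[
t\,d_{K+1}^4\le\tau\le R_Kd_{K+1}^3\le R_K^2 .
\]
So all steps of level $K$ completed by time $\tau$ are correct, and $t\le R_K/(2d_K)$. By Lemma~\ref{lem:input}, the boot of level $K$ writes $y$ into slot 0 within its first $O(t)$ steps. By then it has viewed all of $[0,8B_K)$, which contains slot~0. It never writes any other \fld{Output}.

It remains to see that these steps are completed by time $\tau$. Let $s_k,Z_k,b_k$ be the quantities of Lemma~\ref{lem:time} on level $k$ at time $\tau$, and let $P_k=d_1\cdots d_k\le d_k^2$. Iterating that lemma gives
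\[
\tau\le P_Ks_K+\sum_{k<K}P_{k+1}(b_k+1)+\sum_{k<K}P_kR_k^4Z_k .
\]
We have $b_k=O(1)$ for $k<K_0$, and $b_k\le R_k$ always. If $K=K_0$, the first sum is $O(d_K^2)$. If $K>K_0$, it is $O(d_K^2R_{K-1})$, while $\tau>R_{K-1}d_K^3$. In both cases it is at most $\tau/4$. The second sum has expectation $O(\eps\tau)$, by Lemma~\ref{lem:prob} and \eqref{eq:sum}. By Markov's inequality it is at most $\tau/4$ with probability $1-O(\eps)$.

Then $s_K\ge\tau/(2d_K^2)\ge d_Kt$, so $y$ has been written. As level $K$ has had no faulty step, any rewrite under way belongs to its one running front and does not affect \fld{Output}. By Lemma~\ref{lem:read}, $\varphi^*$ returns $y$. This proves Theorem~\ref{thm:main}. \qed

\section{Discussion}

\paragraph{Two scales.} A fault may displace the head by $R$, but it changes only $d$ positions, and $d$ is polylogarithmic in $R$. The large range lets each level run $G$ on its own for a long time, even though a fault can restart its boot. Only the excursions have length comparable to that range, and they are rare, so the slowdown is polynomial in $d$. We have not tried to optimize the exponents, which are very large.

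\paragraph{Weaker fault models.} The example in the Appendix coordinates the timing of different faults. It does not rule out a single-cell output when faults are independent and their effects are not chosen by an adversary. We make no claim about that question.

\begin{thebibliography}{99}
\bibitem{AGP} P.~Aliferis, D.~Gottesman and J.~Preskill. Quantum accuracy threshold for concatenated distance-3 codes. \emph{Quantum Information and Computation}, 6:97--165, 2006.
\bibitem{C} I.~\c{C}apuni. \emph{A fault-tolerant Turing machine}. PhD thesis, Boston University, 2013.
\bibitem{CG13} I.~\c{C}apuni and P.~G\'acs. A Turing machine resisting isolated bursts of faults. \emph{Chicago Journal of Theoretical Computer Science}, 2013. arXiv:1203.1335.
\bibitem{CG} I.~\c{C}apuni and P.~G\'acs. A reliable Turing machine. arXiv:2112.02152, 2021.
\bibitem{DST} G.~D\"unnweber, G.~Styliaris and R.~Trivedi. Quantum memory and autonomous computation in two dimensions. arXiv:2601.20818, 2026.
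\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{Journal of Computer and System Sciences}, 78:731--764, 2012.
\bibitem{G86} P.~G\'acs. Reliable computation with cellular automata. \emph{Journal of Computer and System Sciences}, 32:15--78, 1986.
\bibitem{G01} P.~G\'acs. Reliable cellular automata with self-organization. \emph{Journal of Statistical Physics}, 103:45--267, 2001.
\bibitem{GR} P.~G\'acs and J.~Reif. A simple three-dimensional real-time reliable cellular array. \emph{Journal of Computer and System Sciences}, 36:125--147, 1988.
\bibitem{K} G.~L. Kurdyumov. An example of a nonergodic homogeneous one-dimensional random medium with positive transition probabilities. \emph{Soviet Mathematics Doklady}, 19:211--214, 1978.
\bibitem{T} A.~L. Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Systems}, pages 549--575. Dekker, 1980.
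\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}. Princeton University Press, 1956.
\end{thebibliography}

\section{Appendix}

A machine that stays near the origin can be trapped. A machine that leaves it can have its last visit corrupted. So one cell cannot hold the output.

\begin{proposition}\label{prop:cell}
Let $G$ output the last bit of its input. Fix any Turing machine $M$ with an output function on its alphabet, any $\eps>0$, and for each $n$ a block code whose blocks hold $o(n)$ input symbols. Then there is an input with the following property. For arbitrarily large $\tau$, some $\eps$-bounded faults make the output of cell~0 wrong at time $\tau$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
Let $w=\lceil1/\eps\rceil$. Let $x,x'$ be inputs that differ only in the last bit. If they are long enough, their encodings agree on any prescribed number of initial cells.

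Suppose first that, on some input, the fault-free run of $M$ stays in a bounded interval. A fixed number $b$ of consecutive operations can reproduce the initial contents of that interval around the head, and put $M$ in its starting state at the right place. Begin these operations at a time chosen uniformly among the first $bw^b$, and make no other faults. A nonempty set of times consists of faults with probability at most $w^{-b}$, and with probability 0 if it has more than $b$ elements. So the faults are $\eps$-bounded. The head never goes beyond a fixed distance from the origin. For long $x,x'$, cell~0 therefore has the same distribution on both, and is wrong on one of them with probability at least $1/2$.

Now suppose that every fault-free run is unbounded. If neither run on $x,x'$ scans cell~0 from time $w^2$ on, then for long inputs the cell ends up the same in both runs, and is wrong in one. Otherwise take a run that does scan it. There are arbitrarily large $\tau$ at which its head is farther than $w$ from the origin. For such a $\tau$, let $s$ be the last earlier time at which it scans cell~0, so that $w^2\le s<\tau-w$.

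Choose $D$ uniformly in $\{0,\dots,w-1\}$. For each $i<D$, insert an operation that changes nothing, at an independent uniform time in $[iw,(i+1)w)$. Step $s$ of the run now takes place at time $s+D$. Perform it as prescribed, but write a symbol with the wrong output. The head does not return by time $\tau$, so cell~0 is then wrong with certainty. The faults lie in a set consisting of one independent uniform point from each of several disjoint intervals of length $w$, namely the intervals above and $[s,s+w)$. So they are $\eps$-bounded.
\end{proof}

\end{document}
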